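# Burst-Dominated Rare Events and a Condensation Transition in Logarithmic Aging Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Many disordered materials age logarithmically [1,2], and in aging systems time averages can differ from ensemble averages [3,4]. For log-aging diffusion [5], the distribution of the time-averaged mean squared displacement (TA-MSD) has been obtained by identifying it with the number of jumps [6], and rare events have been attributed to long waits [6,7]. Here we derive both tails of the TA-MSD itself. We prove that the identification holds near and below the mean but fails far above it. The probability of exceeding any fixed multiple of the mean decays more slowly than every power of the measurement time. For lattice walks we find the first three terms of its exponent. The responsible trajectories have an ordinary number of jumps and contain one early burst with a universal logistic shape. A first-order transition separates this regime from the Gaussian one. Bursts are thus asymptotically the most likely cause of an atypical time average, although the jump number does not reveal them.

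## Introduction

Weak ergodicity breaking is commonly diagnosed with the TA-MSD. For continuous-time random walks, the standard approach is clock matching, which takes the TA-MSD of a trajectory to be proportional to its jump number [4].

Lomholt et al. [5] introduced the log-aging clock and found its log-normal center and algebraic tail. Li et al. [6] applied clock matching to it, obtaining a TA-MSD distribution with relative variance of order $1/\ln T$ and a rare sector of inactive trajectories. A 2026 Perspective [7] develops this division into central and low-activity sectors. Large-deviation bounds on the actual TA-MSD exist for Gaussian processes [8], but to our knowledge its tails are unknown for log-aging diffusion.

The TA-MSD is quadratic in the displacement. Hence $k$ aligned jumps made in quick succession contribute about $k^2$, whereas clock matching counts $k$. Related effects are known elsewhere. Barkai and Burov [9] showed that bunched jumps give nearly exponential tails to the position of a renewal walker. Chatterjee and Harel [10] proved that excess edges in a random geometric graph condense into one uniformly filled clique, at a cost of square-root-times-logarithm type. Sums of stretched-exponential variables [11,12] and some dynamical observables [13] have first-order condensation transitions.

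We show that condensation controls the upper tail in log-aging diffusion, where the event times are neither Poissonian nor stationary. We determine the cost, age, duration and shape of the condensate. All proofs are in the Supplemental Material.

## The multiplicative clock and its short waiting times

The walker starts at age $t_0$. At age $t_a$, its next waiting time has density

$$\psi_1(\tau\mid t_a)=\frac{\sin\pi\alpha}{\pi}\frac{t_a^\alpha}{\tau^\alpha(\tau+t_a)},\qquad 0<\alpha<1 .$$

The jump times are then $t_i=t_0e^{S_i}$, where $S_i=u_1+\dots+u_i$ and the $u_i$ are independent and identically distributed (i.i.d.) with [5]

$$G(p)=\langle e^{pu}\rangle=\frac{\Gamma(\alpha-p)}{\Gamma(\alpha)\Gamma(1-p)} .$$

We use only three properties of this clock. The density of $u$ is positive on $(0,\infty)$, $G(p)$ is finite for some $p>0$, and

$$G(-s)\sim(bs)^{-\beta}\qquad(s\to\infty) \tag{1}$$

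for some $b,\beta>0$. For $\psi_1$, $\beta=1-\alpha$ and $b^\beta=\Gamma(\alpha)$. Our results hold for every multiplicative clock with these properties, including the log-Poisson clock, which has $\beta=1$.

The position is $x(t)=\sum_{t_i\le t}\sigma_i$, summed over $i\ge1$. Until Theorem 5, the steps $\sigma_i=\pm1$ are independent, unbiased and independent of the clock. The TA-MSD is

$$\overline{\delta^2}(\Delta,T)=\frac{1}{T-\Delta}\int_0^{T-\Delta}[x(t+\Delta)-x(t)]^2dt\equiv\frac{\Delta}{T-\Delta}\,Q ,$$

and its normalized value is $\xi=Q/\langle Q\rangle$. Clock matching replaces $Q$ by the number $n$ of jumps up to $T$.

Let $\kappa_1$ and $\kappa_2$ be the mean and variance of $u$, and put

$$L=\ln(T/t_0),\qquad \bar n=L/\kappa_1,\qquad v=\kappa_2/\kappa_1^3,\qquad t_*=\max(t_0,\Delta).$$

All limits are $T\to\infty$ at fixed $t_0$ and $\Delta$.

## Ergodicity breaking along typical trajectories

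We first establish where clock matching is correct (Section A).

**Theorem 1.** *The variable $\sup_T|Q-n|$ has finite moments of all orders. Moreover, $\xi\to1$ almost surely, $\xi$ is asymptotically normal, and $\mathrm{Var}\,\xi\sim\kappa_2/(\kappa_1L)$. For $0<z<1$,*

$$P(\xi\le z)=(T/t_0)^{-J(z)+o(1)},\qquad J(z)=\sup_p\Big[p-\frac{z}{\kappa_1}\ln G(p)\Big]>0. \tag{2}$$

This proves, for the actual TA-MSD, the variance and the low-activity rate function that follow from Ref. [6].

It also shows that $\overline{\delta^2}\sim\Delta\ln T/(\kappa_1T)\to0$ on almost every trajectory, while the ensemble value $\langle x^2(t_0+\Delta)\rangle$ is a positive constant. The inequality of the two averages is therefore a property of typical trajectories.

## Rare bursts beyond clock matching

Clock matching would give a power of $T$ for the upper tail as well. The true tail is much heavier (Sections B.1 and B.2).

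**Theorem 2.** *Suppose $r=r(T)\ge L^{1/3+\epsilon_0}$ for some $\epsilon_0>0$. Then*

$$P(Q\ge\bar n+r^2)=e^{-\Psi(r)+o(r)},$$

$$\Psi(r)=\beta r\ln(Br\ln r)+r\ln2,\qquad B=\frac{\beta b\,t_*}{e^2\Delta}. \tag{3}$$

*In particular, for fixed $z>1$ this gives $P(\xi\ge z)$ with $r=\sqrt{(z-1)L/\kappa_1}$. To leading order,*

$$-\ln P(\xi\ge z)\sim\frac\beta2\sqrt{\frac{(z-1)L}{\kappa_1}}\;\ln L. \tag{4}$$

Since $\sqrt L\ln L\ll L$, an excess by any fixed factor is eventually more likely than a deficit by any fixed factor. Equation (3) also retains the preparation age through $t_*/\Delta$, whereas the law of $n$ depends only on $T/t_0$.

The discrepancy is already large at the parameters of Ref. [6]: $\alpha=1/2$, $t_0=\Delta=10^2$ and $T=10^{14}$, where $\bar n\approx20$. Section B.5 gives the analytic bounds

$$P(Q\ge100)>2\times10^{-12},\qquad P(n\ge100)<10^{-18}. \tag{5}$$

Clock matching thus errs by more than six orders of magnitude at $\xi\approx5$. Such probabilities are too small to appear in ordinary simulated histograms.

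**The universal shape of a burst**

The same estimates identify the responsible trajectories (Section B.3).

**Theorem 3.** *Condition on $\xi\ge z$ for fixed $z>1$, with $r$ as above. There are a random time $t_c$ and a random sign $\varsigma$ such that, in conditional probability, $n/\bar n\to1$, $t_c\to t_*$, and for every fixed $t'$,*

$$\sup_{t\le t'}\left|\frac{x(t)}{r}-\frac{\varsigma}{1+e^{-(t-t_c)\ln r/\Delta}}\right|\to0 . \tag{6}$$

About $r\propto\sqrt L$ jumps, a vanishing fraction of the total, occur in one direction within a time of order $\Delta/\ln r$. At given $r$, neither the shape nor the width depends on $\alpha$ or on any other property of the clock.

The jump density in Eq. (6) is a $\mathrm{sech}^2$ pulse. It arises because two jumps lose overlap in proportion to their separation, so the jump times behave like a one-dimensional self-gravitating gas. Our use of the gaps as variables follows the classical treatment of that gas [14].

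## A condensation transition between the two regimes

Gaussian fluctuations and bursts compete on the scales

$$y_L=\Big(\frac{\beta v}{3}L\ln L\Big)^{2/3},\qquad A_L=\frac{y_L^2}{vL}=\frac\beta3\sqrt{y_L}\,\ln L .$$

**Theorem 4.** *For every $\zeta>0$,*

$$-\frac{\ln P(Q\ge\bar n+\zeta y_L)}{A_L}\to F(\zeta)=\min_{0\le w\le\zeta}\Big[\frac{(\zeta-w)^2}{2}+\sqrt w\Big]. \tag{7}$$

The proof is in Section B.4. The variational form is the one known for stretched-exponential sums [11,12], with $w$ the part of the excess carried by the burst.

A value $w>0$ is better than $w=0$ exactly when $\zeta>w/2+w^{-1/2}$. The right side has minimum $3/2$, attained at $w=1$. Thus $F=\zeta^2/2$ up to $\zeta_c=3/2$. There the minimizer jumps from $0$ to $1$, and $F'$ drops from $3/2$ to $1/2$. In terms of $\xi$, the Gaussian regime ends at $\xi_c-1\propto L^{-1/3}(\ln L)^{2/3}$.

## Dependence on the jump lengths

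For continuous steps, the step distribution affects both the scatter and the tail (Section C).

**Theorem 5.** *Let the steps be i.i.d. and symmetric, with $\langle\sigma^2\rangle=1$ and $-\ln P(\sigma>w)\sim(w/w_0)^\gamma$ for some $\gamma>1$. Then*

$$\mathrm{Var}\,\xi\sim\frac1L\Big[\frac{\kappa_2}{\kappa_1}+\kappa_1\big(\langle\sigma^4\rangle-1\big)\Big].$$

*For fixed $z>1$ and $r=\sqrt{(z-1)L/\kappa_1}$,*

$$-\ln P(\xi\ge z)\sim C_\gamma\, r(\ln r)^{1-1/\gamma},\qquad C_\gamma=\frac{\gamma}{w_0}\Big(\frac{\beta}{\gamma-1}\Big)^{1-1/\gamma}. \tag{8}$$

The dependence on $r$ is the one Barkai and Burov found for a single displacement [9]. Here it governs an average over the whole aging trajectory. For Gaussian steps, Eq. (8) becomes $\sqrt{\beta(z-1)L\ln L/\kappa_1}$.

## Conclusion

**Table 1 | Fluctuations of the TA-MSD for a lattice walk.**

| Sector | Actual $-\ln P$ | Clock matching | Mechanism |
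|---|---|---|---|
| $\xi\le z<1$ | $J(z)L$ | correct exponent | too few jumps |
| $Q\ge\bar n+\zeta y_L$, $\zeta<3/2$ | $\zeta^2A_L/2$ | correct exponent | extra jumps |
| $Q\ge\bar n+\zeta y_L$, $\zeta>3/2$ | $F(\zeta)A_L$ | wrong coefficient | extra jumps and a burst |
| $\xi\ge z>1$ | $\propto\sqrt L\ln L$ | wrong order ($\propto L$) | one logistic burst |

Log-aging diffusion has two kinds of rare events. Long waits set the lower tail of the TA-MSD. Short waits set the much heavier upper tail.

The results concern multiplicative clocks at fixed lag. A microscopic cutoff on waiting times would modify bursts whose gaps reach that cutoff, and is not treated here. The terms of Eq. (3) are separated only by logarithms, so explicit bounds such as Eq. (5) are preferable at laboratory times.

## References

1. V. Orlyanchik and Z. Ovadyahu, *Phys. Rev. Lett.* **92**, 066801 (2004).
2. D. Shohat, Y. Friedman and Y. Lahini, *Nat. Phys.* **19**, 1890 (2023).
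3. J.-P. Bouchaud, *J. Phys. I France* **2**, 1705 (1992).
4. Y. He, S. Burov, R. Metzler and E. Barkai, *Phys. Rev. Lett.* **101**, 058101 (2008).
5. M. A. Lomholt, L. Lizana, R. Metzler and T. Ambjörnsson, *Phys. Rev. Lett.* **110**, 208301 (2013).
6. C. Li, Q. Feng, T. Zhou, H. Liu and X. C. Xie, arXiv:2504.12658 (2025).
7. C. Li, Z. Li, Y. Li, H. Liu and X. C. Xie, arXiv:2607.25374 (2026).
8. J. Gajda, A. Wyłomańska, H. Kantz, A. V. Chechkin and G. Sikora, arXiv:1811.11253 (2018).
9. E. Barkai and S. Burov, *Phys. Rev. Lett.* **124**, 060603 (2020).
10. S. Chatterjee and M. Harel, *Ann. Probab.* **48**, 574 (2020).
11. A. V. Nagaev, *Theory Probab. Appl.* **14**, 51 (1969).
12. F. Brosset, T. Klein, A. Lagnoux and P. Petit, arXiv:2007.08164 (2020).
13. N. R. Smith, *Phys. Rev. E* **105**, 014120 (2022).
14. G. B. Rybicki, *Astrophys. Space Sci.* **14**, 56 (1971).
15. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971).
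16. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998).
17. T. E. Harris, *Proc. Cambridge Philos. Soc.* **56**, 13 (1960).

---

# Supplemental Material

Section A compares the TA-MSD with the jump number and proves Theorem 1. Section B analyzes bursts and proves Theorems 2–4. Section C proves Theorem 5. The positive constants $c,C$ do not depend on $T$ or $r$ and may change between lines.

We use the following standard results.

- **Renewal theory** [15]. We have $n/\bar n\to1$ almost surely, $\langle n\rangle=\bar n+O(1)$ and $\mathrm{Var}\,n\sim vL$, and $n$ is asymptotically normal.
- **Cramér's theorem** [16]. For $x>\kappa_1$, $-N^{-1}\ln P(S_N>Nx)\to I(x)=\sup_p[px-\ln G(p)]$. Since $u$ has full support, $I$ is finite and continuous on $(0,\infty)$.
- **Moderate deviations** [16]. For $\sqrt N\ll y\ll N$, $-\ln P(S_N\le N\kappa_1-y)\sim y^2/(2N\kappa_2)$.
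- **Harris's inequality** [17]. Increasing events of independent variables are nonnegatively correlated.

We also have $G(-s)\le\exp(-\kappa_1s+\langle u^2\rangle s^2/2)$ for $s\ge0$. Chernoff's bound therefore gives

$$P(n\ge\bar n+y)\le e^{-cy^2/(L+y)}. \tag{S1}$$

## A. Relation Between the TA-MSD and the Jump Number

### A.1 Clusters

Jump $i$ enters $x(t+\Delta)-x(t)$ exactly when $t\in I_i=[t_i-\Delta,t_i)$. Hence

$$Q=\sum_{i,l}\sigma_i\sigma_lK_{il},\qquad K_{il}=\frac{|I_i\cap I_l\cap[0,T-\Delta]|}{\Delta}.$$

The kernel vanishes if $t_i>T$, and it satisfies

$$0\le K_{il}\le\Big(1-\frac{|t_i-t_l|}{\Delta}\Big)_+,\qquad K_{il}\le \frac{t_i}{\Delta}. \tag{S2}$$

The first upper bound is an equality when $t_i,t_l\in[\Delta,T-\Delta]$.

Call a gap $t_{i+1}-t_i$, $i\ge0$, *short* if it is less than $\Delta$. Call a jump *crowded* if an adjacent gap is short. Let $M$ be the number of crowded jumps on the entire infinite trajectory.

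The crowded jumps form *clusters*, which are maximal runs joined by short gaps. The kernel vanishes across any gap that is not short. A cluster of $k$ jumps therefore makes a separate contribution $Q_c\in[0,k^2]$. Write $R=\sum_cQ_c$.

Every uncrowded jump occurs after time $\Delta$, and at most one lies in $(T-\Delta,T]$. The others up to $T$ contribute exactly $1$ each. Thus

$$n-M-1\le Q\le n+R\le n+M^2. \tag{S3}$$

### A.2 The number of crowded jumps

**Lemma.** *Let the $u_i>0$ be independent, not necessarily identically distributed, with $\langle e^{-su_i}\rangle\le c_0s^{-\beta}$ for all $s>0$. Uniformly over initial ages at least $t_0$,*

$$P(M\ge m)\le\Big(\frac{C\ln m}{m}\Big)^{\beta m},\qquad m\ge2, \tag{S4}$$

*where $C$ depends only on $c_0$, $\beta$ and $\Delta/t_0$.*

*Proof.* Raising the initial age lengthens every gap, so it suffices to treat $t_0$.

Markov's inequality gives $P(u_i\le x)\le ec_0x^\beta$. Each $u_i$ thus exceeds a fixed positive constant with probability at least $1/2$, so $\langle e^{-\beta u_i}\rangle\le\rho<1$.

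Since $t_{i+1}-t_i\ge t_iu_{i+1}$, this gap is short with conditional probability at most $Ce^{-\beta S_i}$. From any stopping index with $S_i>\Lambda$, the probability of a further short gap is therefore at most $Ce^{-\beta\Lambda}/(1-\rho)$.

Take $\Lambda=2\ln m$. Let $N$ count the jumps with $S_i\le\Lambda$, and let $H$ count the short gaps that begin at $S_i>\Lambda$. Then $M\le N+1+2H$. Restarting at the end of each short gap gives

$$P(2H\ge q\mid N)\le(Cm^{-\beta})^q.$$

Chernoff's bound with $s=m/\ln m$ gives

$$P(N\ge j)\le e^{2m}\big[c_0(\ln m/m)^\beta\big]^j .$$

Sum over $N=0,\dots,m-2$ with $q=m-1-N$, and add $P(N\ge m-1)$. This yields

$$P(M\ge m)\le me^{2m}(C\ln m/m)^{\beta(m-1)}.$$

Enlarging $C$ proves (S4). ∎

By Eq. (1), the lemma applies to our clock.

### A.3 Typical fluctuations and the lower tail

Equation (S3) gives $|Q-n|\le M^2+1$ for every $T$, and $M$ has all moments by (S4). The renewal results therefore carry over from $n$ to $Q$. In particular, $\langle Q\rangle=\bar n+O(1)$.

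Let $q=z\langle Q\rangle$. For every $\epsilon>0$,

$$P(Q\le q)\le P(n\le q+\epsilon L+1)+P(M\ge\epsilon L),$$

and the last term decays faster than any exponential in $L$.

Choose $m_0$ with $P(M\le m_0)\ge1/2$. The events $\{M\le m_0\}$ and $\{n\le q-m_0^2\}$ are both increasing in the $u_i$. Harris's inequality gives

$$P(Q\le q)\ge\tfrac12P(n\le q-m_0^2).$$

Since $\{n<N\}=\{S_N>L\}$, Cramér's theorem applies to both bounds. Letting $\epsilon\to0$ gives the exponent $(z/\kappa_1)I(\kappa_1/z)=J(z)$. This proves Theorem 1. ∎

## B. Large Deviation Analysis of Bursts

Set

$$\ell=\ln r,\qquad \eta=\ell^{-2/9},\qquad \omega=\eta^3,\qquad \lambda=\frac{\beta\ell}{2r}.$$

These choices ensure that $\omega\ell\gg\ln\ell$, $\omega^2\ell\to0$ and $\eta\ln\ell\to0$.

### B.1 Upper bound

We first show, uniformly in $T$, that

$$P(R\ge r^2)\le e^{-\Psi(r)+o(r)}. \tag{S5}$$

**Step 1: one cluster dominates.** By (S4),

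$$P\big(M\ge(1+\omega)r\big)\le\exp[-\beta r\ell-\beta r\omega\ell+O(r\ln\ell)],$$

which is eventually below $e^{-\Psi(r)-r}$. We may therefore assume $M<(1+\omega)r$.

If the largest cluster has $k$ jumps, then $kM\ge R\ge r^2$, so $|k-r|\le\omega r$. The other clusters contain at most $2\omega r$ jumps and contribute at most $4\omega^2r^2$. Summing over pairs in the largest cluster, we get for large $r$

$$\sum_{i,l}(1-\sigma_i\sigma_lK_{il})\le d:=k^2-r^2+4\omega^2r^2\le3\omega r^2. \tag{S6}$$

Each summand is at least $1-K_{il}\ge0$, and at least $1$ if the signs differ.

**Step 2: signs.** If $k_\pm$ steps of the cluster have sign $\pm$, then $2k_+k_-\le3\omega r^2$. The minority sign occurs at most $4\omega k$ times. For $k$ prescribed indices, this has probability at most $2^{-k}e^{o(r)}$, independently of the clock.

**Step 3: the core.** Remove the first and last $h=\lceil\eta r\rceil$ jumps of the cluster. The remaining *core* has $j=k-2h$ jumps, with indices $a,\dots,a+j-1$.

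Apply (S2) and (S6) to pairs with one jump in each removed group, and then to pairs within the first group. This gives

$$2h^2\min\Big(1,\frac{t_{a+j-1}-t_a}{\Delta}\Big)\le3\omega r^2,\qquad h^2\Big(1-\frac{t_a}{\Delta}\Big)\le3\omega r^2.$$

Since also $t_a\ge t_0$,

$$t_{a+j-1}-t_a\le\tfrac32\eta\Delta,\qquad t_a\ge t_-:=(1-3\eta)t_*. \tag{S7}$$

Within the core we thus have $1-K_{il}\ge|t_i-t_l|/\Delta$. Its $m$th gap is at least $t_-u_{a+m}$ and separates $2m(j-m)$ ordered pairs. Hence

$$\sum_{m=1}^{j-1}c_mu_{a+m}\le d,\qquad c_m=\frac{2t_-}{\Delta}m(j-m). \tag{S8}$$

For fixed $a$ and $k$, the probability of (S8) is at most $e^{\lambda d}\prod_mG(-\lambda c_m)$. We have $\min_m\lambda c_m\sim\beta\ell t_*/\Delta\to\infty$, so Eq. (1) applies uniformly in $m$. Stirling's formula for $\prod_mm(j-m)=[(j-1)!]^2$ then gives

$$\prod_mG(-\lambda c_m)=\exp[-\beta j\ln(Br\ell)+o(r)]. \tag{S9}$$

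**Step 4: the removed jumps.** Let $E_a$ be the event that the $h$ gaps preceding jump $a$ are short. It depends only on $u_1,\dots,u_a$, so it is independent of (S8). It implies that jump $a$ is crowded and that $M\ge h$. Therefore

$$\sum_aP(E_a)\le\langle M\mathbf 1_{M\ge h}\rangle.$$

Given the past, the probability that the $h$ gaps following the core are short is bounded by (S4) with $m=h$. Because $\ln h=\ell-O(\ln\ell)$, each of these two quantities is at most

$$\exp[-\beta h\ell+O(h\ln\ell)]=\exp[-\beta h\ln(Br\ell)+o(r)].$$

**Step 5: summation.** Multiply the bounds of Steps 2–4 and sum over $a$. For each $k$ we obtain

$$\exp[\lambda d-\beta k\ln(Br\ell)-k\ln2+o(r)].$$

Now $\lambda d=\beta\ell(k-r)+O(\omega^2r\ell)$ and $|k-r|\ln\ell=o(r)$. The dependence on $k$ cancels to this accuracy, leaving $e^{-\Psi(r)+o(r)}$ uniformly in $k$. There are $O(r)$ values of $k$, so (S5) follows.

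Finally, $Q\ge\bar n+r^2$ requires either $n\ge\bar n+r^2/\ell^2$ or $R\ge r^2(1-\ell^{-2})$. By (S1) and $r\ge L^{1/3+\epsilon_0}$, the first event has probability at most $\exp(-r^{1+c})$. For the second, $\Psi(r\sqrt{1-\ell^{-2}})=\Psi(r)+o(r)$. This proves the upper bound in Theorem 2.

### B.2 Lower bound

Fix a small $\epsilon>0$. In this subsection set

$$k=\lceil r+(1+2\epsilon)r/\ell\rceil,\qquad t_+=(1+2\epsilon)t_*,\qquad c_m=\frac{2t_+}{\Delta}\big[m(k-m)+\eta k^2\big],$$

and $Y_m=\lambda c_mu_{m+1}$ for $1\le m<k$. Let $\mathcal B$ be the intersection of four independent events:

1. $t_*<t_1\le(1+\epsilon)t_*$;
2. $|\sum_mY_m-\beta k|\le\epsilon\beta k$;
3. $\sigma_1=\dots=\sigma_k$;
4. $2\le e^{u_{k+1}}\le3$.

**Contribution.** On $\mathcal B$, the term $\eta k^2$ in $c_m$ forces $\sum_mu_{m+1}=O(1/(\eta\ell))\to0$. The first $k$ jumps therefore form a cluster in $[t_*,t_+]$, which event 4 terminates. Its $m$th gap is at most $t_+u_{m+1}$. For large $r$,

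$$Q_c\ge k^2-\sum_mc_mu_{m+1}\ge k^2-\frac{2(1+\epsilon)kr}{\ell}\ge r^2+\frac{\epsilon r^2}{\ell}. \tag{S10}$$

**Probability.** Let $\tilde P$ be the product law obtained by weighting each $u_{m+1}$ with $e^{-Y_m}/G(-\lambda c_m)$. By Eq. (1), for each fixed $\theta<1$ and uniformly in $m$,

$$\langle e^{\theta Y_m}\rangle_{\tilde P}=\frac{G(-(1-\theta)\lambda c_m)}{G(-\lambda c_m)}\to(1-\theta)^{-\beta}.$$

Apply Chernoff's bound with small $\theta$ of either sign. For large $r$ and any block of $N$ indices,

$$\tilde P\Big(\Big|\frac1N\sum_{\rm block}Y_m-\beta\Big|>\epsilon'\Big)\le2e^{-c(\epsilon')N}. \tag{S11}$$

Event 2 thus has $\tilde P$-probability at least $1/2$. Its probability under $P$ is at least $\frac12e^{(1-\epsilon)\beta k}\prod_mG(-\lambda c_m)$.

The added term in $c_m$ changes this product only by a factor $e^{o(r)}$, because

$$\sum_m\ln\Big(1+\frac{\eta k^2}{m(k-m)}\Big)\le2k\int_0^{1/2}\ln\Big(1+\frac{\eta}{f(1-f)}\Big)df=o(k).$$

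As in (S9), the product equals $\exp[-\beta k\ln((1+2\epsilon)Br\ell)+o(r)]$. We also have

$$k\ln(Br\ell)=r\ln(Br\ell)+(1+2\epsilon)r+o(r).$$

Events 1 and 4 have fixed positive probabilities, and event 3 has probability $2^{1-k}$. Altogether,

$$P(\mathcal B)\ge\exp[-\Psi(r)-5\beta\epsilon r-o(r)]. \tag{S12}$$

**The rest of the trajectory.** At jump $k+1$ the walk restarts from an age in $[t_0,3t_+]$. Let $n'$ and $M'$ be the jump number and crowded-jump number of the restarted walk. Counting its uncrowded jumps gives

$$Q\ge Q_c+n'-M'-1. \tag{S13}$$

With conditional probability at least $1/2$, we have $n'-M'-1\ge\bar n-C\sqrt L$. Since $\sqrt L\ll r^2/\ell$, (S10) then gives $Q\ge\bar n+r^2$. Letting $\epsilon\to0$ in (S12) completes the proof of Theorem 2. ∎

### B.3 Shape of the burst

By Theorem 2, an event of probability at most $e^{-\Psi(r)-cr}$ is negligible given $\xi\ge z$. This applies to $|n-\bar n|>\epsilon L$, whose probability is at most $e^{-cL}$. It also applies to the events discarded in Section B.1. We may therefore assume the cluster structure found there. Replacing $r$ by $r\sqrt{1-\ell^{-2}}$ affects none of the limits below.

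We repeat the union bound of Section B.1 twice, each time with an extra condition.

First require $t_a>(1+\epsilon)t_*$. Then $(1+\epsilon)t_*$ can replace $t_-$ in (S8), which multiplies the bound by $(1+\epsilon)^{-\beta r+o(r)}$. Together with (S7), this shows that $t_a\to t_*$.

Next put $Y_m=\lambda c_mu_{a+m}$, with the weights of (S8), and define $\tilde P$ as before. Divide the core gaps into a fixed number of nearly equal blocks. Let $E$ be the event that some block average of the $Y_m$ differs from $\beta$ by more than $\epsilon$. Then

$$P\big(\text{(S8)}\cap E\big)\le e^{\lambda d}\,\tilde P(E)\prod_mG(-\lambda c_m).$$

The proof of (S11) used only $\min_m\lambda c_m\to\infty$, so $\tilde P(E)\le e^{-cr}$. Hence all block averages converge to $\beta$ in conditional probability.

By (S7) and $t_a\to t_*$, the $m$th core gap is, uniformly in $m$,

$$t_*u_{a+m}(1+o(1))=\frac{\Delta r}{\beta\ell}\,\frac{Y_m}{m(j-m)}(1+o(1)).$$

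Set $t_c=t_{a+\lfloor j/2\rfloor}$. Since $Y_m\ge0$, we can bound the weights above and below on each block and then refine the blocks. For every $0<f<1$ this gives

$$\frac{\ell}{\Delta}\big(t_{a+\lfloor fj\rfloor}-t_c\big)\to\int_{1/2}^f\frac{df'}{f'(1-f')}=\ln\frac f{1-f}.$$

The fraction of core jumps before $t_c+s\Delta/\ell$ therefore tends to $1/(1+e^{-s})$. The convergence is uniform in $s$, because these are distribution functions with a continuous limit.

All but $o(r)$ core jumps share one sign. At most $M-j+t'/\Delta=o(r)$ jumps outside the core occur before $t'$. This proves Theorem 3. ∎

### B.4 The transition

**Upper bound.** Fix $g,w\ge0$. Put $N=\lceil\bar n+gy_L\rceil$ and $s=(N\kappa_1-L)/(N\kappa_2)$, so that $s\to0$. Let $P_s$ weight each of $u_1,\dots,u_N$ by $e^{-su}/G(-s)$ and leave the other variables unchanged. Then

$$P(n\ge N,\ M^2\ge wy_L)\le e^{sL}G(-s)^N\,P_s(M^2\ge wy_L).$$

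Expanding $\ln G$ to second order shows that the prefactor is $\exp[-(g^2/2+o(1))A_L]$.

Eventually $G(-s)\ge1/2$, so the lemma holds under $P_s$ with $2c_0$ in place of $c_0$. Since $\ln\sqrt{y_L}\sim\frac13\ln L$, it bounds the last factor by $\exp[-(\sqrt w+o(1))A_L]$.

Now use $Q\le n+M^2$, and take a grid of mesh $\epsilon$ in $[0,\zeta]$. The event $Q\ge\bar n+\zeta y_L$ is covered by finitely many of the joint events above, with $w$ on the grid and $g=(\zeta-w-\epsilon)_+$. Letting $\epsilon\to0$ bounds its probability by $e^{-(F(\zeta)+o(1))A_L}$.

**Lower bound.** Fix $0<w\le\zeta$ and impose $\mathcal B$ with $r^2=wy_L$. Equations (S10) and (S12) need only $r\to\infty$, so $P(\mathcal B)\ge e^{-(\sqrt w+o(1))A_L}$.

By the moderate deviation theorem, the event $n'\ge\bar n+(\zeta-w+\epsilon)y_L$ has conditional probability

$$\exp\big[-\big((\zeta-w+\epsilon)^2/2+o(1)\big)A_L\big].$$

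The event $M'+1>\epsilon y_L$ is negligible in comparison, by (S4) and $y_L\gg A_L$. Outside it, (S13) gives $Q\ge\bar n+\zeta y_L$. Let $\epsilon\to0$ and optimize over $w$; the endpoint $w=0$ follows by continuity. This proves Theorem 4. ∎

### B.5 Bounds at finite time

Take $\alpha=1/2$, $\Delta=t_0$ and $T=10^{12}t_0$. The density of $u$ is $\pi^{-1}(e^u-1)^{-1/2}\ge\pi^{-1}u^{-1/2}e^{-u/2}$. Dirichlet's integral gives

$$P(t_{12}\le1.6\,t_0)\ge\frac{(\ln1.6)^6}{\sqrt{1.6}\;\pi^6\,6!}>1.2\times10^{-8}.$$

The first twelve signs agree with probability $2^{-11}$, and $P(u_{13}\ge\ln2)=1/2$. When all three events occur, these jumps form a cluster whose gaps total at most $0.6\Delta$. Each gap separates at most $72$ ordered pairs, so $Q\ge144-72\times0.6>100$.

On the other hand, $G(-1)=1/2$, so $P(n\ge100)\le e^LG(-1)^{100}=10^{12}\,2^{-100}$. These two estimates give Eq. (5).

## C. Continuous Jump Lengths

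Let $V=\sum_{i\le n}\sigma_i^2$, and let $Z$ be the sum of $|\sigma_i|$ over the crowded jumps. With the convention $\sigma_0=0$, the argument of Section A.1 gives

$$V-Z^2-\sigma_n^2\le Q\le V+Z^2. \tag{S14}$$

### C.1 Variance

The steps are independent of the clock, so (S4) shows that $Q-V$ has a bounded second moment. Conditioning on $n$ gives $\langle V\rangle=\langle n\rangle$ and

$$\mathrm{Var}\,V=\mathrm{Var}\,n+\langle n\rangle(\langle\sigma^4\rangle-1).$$

Dividing by $\bar n^2$ proves the variance formula.

### C.2 Upper bound on the tail

We use the following estimate [11,12]. If $X_i\ge0$ are i.i.d. and $\langle e^{X^\nu}\rangle<\infty$ for some $0<\nu<1$, then for each $\epsilon>0$ and large $N$,

$$P\Big(\sum_{i\le N}X_i>N(\langle X\rangle+\epsilon)\Big)\le e^{-cN^\nu}.$$

Take $X=\sigma^2$ and $1/2<\nu<\min(1,\gamma/2)$. Together with (S1), this gives $P(V>\bar n+\epsilon r^2)\le e^{-cL^\nu}$, which is negligible on the scale of Eq. (8). By (S14), it remains to bound the probability that $Z^2\ge(1-2\epsilon)r^2$.

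Let $\mu(\theta)=\langle e^{\theta|\sigma|}\rangle$. Laplace's method gives $\ln\mu(\theta)\sim(\gamma-1)(w_0\theta/\gamma)^{\gamma/(\gamma-1)}$. With $\theta=(1-\epsilon)C_\gamma\ell^{1-1/\gamma}$, we eventually have $\mu\le r^{\beta(1-\epsilon)}$. Hence

$$\langle e^{\theta Z}\rangle=\langle\mu^M\rangle\le1+\mu+\sum_{m\ge2}\Big(\frac{Cr^{1-\epsilon}\ln m}{m}\Big)^{\beta m}=e^{o(r)},$$

as follows by splitting the sum at $m=r^{1-\epsilon/2}$. Markov's inequality bounds the required probability by $\exp[-\theta r\sqrt{1-2\epsilon}+o(r)]$. Letting $\epsilon\to0$ gives the upper bound.

### C.3 Lower bound on the tail

Put $w=w_0[\beta\ell/(\gamma-1)]^{1/\gamma}$ and $k=\lceil(1+\epsilon)r/w\rceil$. Impose events 1 and 4 of Section B.2. Require also that $\sigma_1,\dots,\sigma_k>w$ and $u_2,\dots,u_k\le1/(k\ell)$.

By Eq. (1) and Karamata's Tauberian theorem [15], $P(u\le x)\sim(x/b)^\beta/\Gamma(1+\beta)$ as $x\to0$. The negative logarithm of the probability of these requirements is therefore asymptotic to

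$$k\big[\beta\ell+(w/w_0)^\gamma\big]\sim(1+\epsilon)C_\gamma r\ell^{1-1/\gamma}.$$

The resulting cluster contributes at least $(kw)^2(1-O(1/\ell))\ge(1+\epsilon)r^2$. By Section C.1, the uncrowded jumps of the restarted walk contribute $\bar n-o(L)$ with probability tending to one. Since $r^2$ is proportional to $L$, this gives $\xi\ge z$. Letting $\epsilon\to0$ completes the proof of Theorem 5. ∎
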